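\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The asymptotic size of Chebyshev-type cubature formulas]{The exact asymptotic size of Chebyshev-type cubature formulas on tori, and lower bounds on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a positive continuous probability density on the torus $\TT^d$, and let $\cN_n(w)$ be the least number of nodes in an equal weight cubature formula for $w$ that is exact for the trigonometric polynomials of degree at most $n$ in each variable. We prove that
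$$\cN_n(w)\le (1+o(1))\,\frac{(2n+1)^d}{d\,\min w},$$
and that every size above this bound is attained with well separated nodes. This is the size at which, near a minimum of $w$, the nodes have as many coordinates as there are equations. We also prove that equality holds almost surely after an arbitrarily small smooth random perturbation of $w$. Thus the asymptotic constant is determined in every dimension. The lower bound holds on spheres as well. On $\Sp^2$ it shows that the count $n^2/2$ of Hardin and Sloane is necessary for almost every smooth weight. The upper bound rests on a new periodic set of uniqueness for Hermite data whose density is arbitrarily close to critical.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be either the torus $\TT^d=\RR^d/\ZZ^d$ or the unit sphere $\Sp^d\subset\RR^{d+1}$, with its invariant probability measure $\sigma$. On the torus, $\Pi_n$ denotes the space of real trigonometric polynomials of degree at most $n$ in each variable. On the sphere it denotes the space of real spherical polynomials of degree at most $n$. Put $D_n=\dim\Pi_n$. In this paper a \emph{weight} is a positive continuous function $w$ on $\Omega$ with $\int w\,d\sigma=1$. Points $z_1,\dots,z_N\in\Omega$ form a Chebyshev-type cubature formula (CF) of degree $n$ and size $N$ for $w$ if
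\begin{equation}\label{1-1}
\int_\Omega f\,w\,d\sigma=\frac1N\sum_{j=1}^Nf(z_j),\qquad \forall f\in\Pi_n .
\end{equation}
The formula is strict if its nodes are distinct. We write $\cN_n(w)$ for the least possible size, repeated nodes being allowed.

The order of growth of $\cN_n(w)$ is well understood. In one variable its study goes back to Bernstein \cite{Bern}, and the work of Kane \cite{Kane} and of Gilboa and Peled \cite{GP} settles it for all doubling weights. For $w\equiv1$ on the sphere, the formulas \eqref{1-1} are the spherical designs of Delsarte, Goethals and Seidel \cite{DGS}. Bondarenko, Radchenko and Viazovska \cite{BRV1,BRV2} proved that designs exist with $O(n^d)$ well separated nodes. Their method was carried over to manifolds in \cite{EMO,GG}. Dai and Feng \cite{DF} extended it to doubling weights on spheres, balls and simplexes, and showed that the minimal size is comparable to the reciprocal of the smallest mass of a ball of radius $1/n$.

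These results leave the asymptotic constant open, and the gap is wide. The Fisher-type lower bound $D_{\lfloor n/2\rfloor}$ is about $2^{-d}D_n$, while the constant produced by the proof in \cite{BRV1} grows faster than exponentially in $d$. The expected answer comes from counting parameters. The system \eqref{1-1} has $D_n-1$ equations in $dN$ unknowns, which suggests $N\approx D_n/d$. On $\Sp^2$ this is the count $n^2/2$ conjectured by Hardin and Sloane \cite{HS} and supported by the computations of Womersley \cite{Wom}. There Xu and Xu \cite{XX} have recently proved the bound $54n^2$. For a general weight the nodes have density $Nw$, so the same count, made near a minimum of $w$, suggests
\begin{equation}\label{1-2}
\cN_n(w)\approx\frac{D_n}{d\,\min w}.
\end{equation}

The purpose of this paper is to prove \eqref{1-2} on the torus in every dimension, and to prove its lower half on the sphere. The upper bound holds for every weight.

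\begin{thm}\label{thm-upper}
Let $w$ be a weight on $\TT^d$ and let $c>1/d$. There are $n_0$ and $c_*>0$, depending only on $w$ and $c$, with the following property. For every $n\ge n_0$ and every integer $N\ge cD_n/\min w$, there is a strict Chebyshev-type CF of degree $n$ and size $N$ for $w$, whose nodes have mutual distances at least $c_*N^{-1/d}$.
\end{thm}

The lower bound cannot hold for every weight, since the uniform grid with $(n+1)^d$ nodes is exact for $w\equiv1$ on $\TT^d$. It does hold for almost every weight, in the following sense. Let $\{\varphi_l\}$ be the union, over $n\ge1$, of orthonormal bases of the spaces $\Pi_n\ominus\Pi_{n-1}$ in $L^2(\sigma)$. Given a weight $w_*$, choose numbers $\va_l>0$ with
\begin{equation}\label{1-3}
\sum_l\va_l\|\varphi_l\|_\infty<\min w_*,\qquad \min\{\va_l:\ \varphi_l\in\Pi_n\}=e^{-o(n)} .
\end{equation}
Let $\xi_l$ be independent random variables, uniformly distributed on $[-1,1]$, and consider the random weight
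\begin{equation}\label{1-4}
w=w_*+\sum_l\va_l\xi_l\varphi_l .
\end{equation}

\begin{thm}\label{thm-lower}
Let $\Omega=\TT^d$ or $\Omega=\Sp^d$. Almost surely, the weight \eqref{1-4} satisfies
$$\liminf_{n\to\infty}\frac{\cN_n(w)}{D_n}\ge\frac1{d\,\min w}.$$
\end{thm}

Together, the two theorems give the exact asymptotic size.

\begin{cor}\label{cor-main}
On $\TT^d$, the weight \eqref{1-4} almost surely satisfies
$$\lim_{n\to\infty}\frac{\cN_n(w)}{n^d}=\frac{2^d}{d\,\min w},$$
and the same holds for the minimal size of the strict formulas.
\end{cor}

\begin{rem}\
\begin{enumerate}[\rm (i)]
\item We may take $\va_l=\va\exp(-\sqrt{\deg\varphi_l})$ with $\va$ small. If $w_*$ is smooth, then $w$ is smooth and as close to $w_*$ in $C^\infty$ as we wish.
\item The constant in Theorem \ref{thm-upper} involves no doubling constant and no modulus of continuity. When $\min w$ is close to $1$, the typical size is about $d$ times smaller than the number of equations, and about $2^d/d$ times larger than the Fisher-type bound.
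\item On $\Sp^2$, Theorem \ref{thm-lower} reads $\cN_n(w)\ge(\frac12-o(1))n^2/\min w$. It says nothing about the single weight $w\equiv1$. We do not prove the matching upper bound on spheres, so the conjecture of Hardin and Sloane is not settled here. Our construction uses the fact that the set of frequencies is a cube.
\end{enumerate}
\end{rem}

As in \cite{BRV1,BRV2,DF}, the exact formula comes from a degree argument applied to an approximate one. In those papers the initial nodes are chosen in the cells of a partition, and a large constant is spent to make the initial error small. Here no constant can be spent. We need initial nodes that are nearly exact and that also sample the gradient of a polynomial stably, at a density just above the critical one. We place them on parallel circles. The main ingredient is the cross-section of this family of circles.

\begin{thm}\label{thm-Y}
Let $k\ge1$ and $b>1$, and put
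$$J=2^{k-1},\qquad L=\frac{k+1}{2b},\qquad \Lambda=b^{-1}\ZZ^{k-1}\times L\ZZ .$$
There are $s_0,\dots,s_{J-1}\in[0,1)^{k-1}$ such that the set
\begin{equation}\label{1-5}
Y=\bigcup_{j=0}^{J-1}\bigl((s_j/b,\ jL/J)+\Lambda\bigr)\subset\RR^k
\end{equation}
has the following property. If a bounded function has its spectrum in a compact subset of $(-b,b)^k$, and vanishes on $Y$ together with its gradient, then it is identically zero.
\end{thm}

Each point of $Y$ carries $k+1$ conditions, and $Y$ has density $(2b)^k/(k+1)$. So the number of conditions per unit volume equals the volume of the cube $(-b,b)^k$. Moreover, whatever the shifts $s_j$ are, $Y$ gives an exact equal weight formula for the frequencies in this cube; see \eqref{4-2}.

The paper is organized as follows. In Section 2 we prove Theorem \ref{thm-Y} and deduce a uniqueness theorem for gradients. Section 3 contains polynomial inequalities and the degree argument. Theorem \ref{thm-upper} is proved in Section 4, and Theorem \ref{thm-lower} in Section 5.

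We write $e(t)=\exp(2\pi it)$, and spectra refer to the characters $e(\xi\cdot x)$. The letter $C$ denotes constants that may depend on the fixed data, but not on $n$ or $N$. In Sections 2--4 we assume $d\ge2$ and put $k=d-1$. The simpler case $d=1$ is treated in Remark \ref{rem-d1}.

\section{Proof of Theorem \ref{thm-Y} and uniqueness for gradients}

\subsection{Preliminaries}
For a compact set $K\subset\RR^m$, let $\cB(K)$ be the space of bounded continuous functions on $\RR^m$ with spectrum in $K$, normed by $\|\cdot\|_\infty$. The same symbol is used for vector fields. We need the following classical facts; see \cite{Beur,Nik}.
\begin{enumerate}[\rm (B1)]
\item Differentiation is bounded on $\cB(K)$. A bounded sequence in $\cB(K)$ has a subsequence that converges locally uniformly, with all derivatives, to an element of $\cB(K)$. If some of the variables of a function in $\cB(K)$ are frozen, the result has its spectrum in the corresponding projection of $K$.
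\item If $g\in\cB([-r,r])$, $h>0$ and $2rh\le\theta<1$, then
$\|g\|_\infty\le C_\theta\sup_{l\in\ZZ}|g(x_0+lh)|$ for every $x_0$.
\item If a function $g\in\cB([-1,1])$ has no spectrum in $(-\eta,\eta)$, then $\|g\|_\infty\le C_\eta\|g'\|_\infty$.
\end{enumerate}

The next lemma is the algebraic core of Theorem \ref{thm-Y}. Moving double points to the coordinate points is a familiar device in the study of secant varieties; compare \cite{CGG,Dr}.

\begin{lem}\label{lem-alg}
Let $u_j=e(j/J)$, $0\le j<J$. There are $z_0,\dots,z_{J-1}\in\CC^{k-1}$, with all coordinates of modulus one, such that the only polynomial
$$P(z,u)=\sum_{v\in\{0,1\}^{k-1}}z^v g_v(u),\qquad \deg g_v\le k,$$
that vanishes together with its gradient at all the points $(z_j,u_j)$ is $P=0$.
\end{lem}

\begin{proof}
Homogenize $P$ in each $z_i$. This gives the form
$$\widetilde P(\zeta,u)=\sum_v\zeta_{1,v_1}\cdots\zeta_{k-1,v_{k-1}}\,g_v(u),\qquad \zeta\in(\CC^2)^{k-1}.$$
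Given $\zeta^0,\dots,\zeta^{J-1}$, require that $\widetilde P$ and all its first partial derivatives vanish at each $(\zeta^j,u_j)$. This is a linear system for the coefficients of $P$, and its matrix depends polynomially on the $\zeta^j$.

We first find one choice for which the system has only the zero solution. Index the $J$ points by $v\in\{0,1\}^{k-1}$, and let the $i$-th component of $\zeta^v$ be the coordinate vector with a $1$ in position $v_i$. The conditions at $(\zeta^v,u_v)$ say that $g_v$ has a double zero at $u_v$, and that $g_{v'}(u_v)=0$ for each of the $k-1$ neighbours $v'$ of $v$ in the discrete cube. Hence every $g_v$ has $2+(k-1)=k+1$ zeros, counted with multiplicity, and so $P=0$.

Thus some maximal minor of the system is a nonzero polynomial in the $\zeta^j$. Such a polynomial cannot vanish at all points whose coordinates have modulus one. Choose such a point where it does not vanish, and rescale each pair to the form $(1,z_{j,i})$. By multilinearity this does not change the solutions. By Euler's identity, the conditions on $\widetilde P$ at the rescaled points are equivalent to those in the statement.
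\end{proof}

\subsection{Proof of Theorem \ref{thm-Y}}
Choose $s_j$ with $e(s_{j,i})=z_{j,i}$, and put $y_j=(s_j/b,\,jL/J)$. Let $G$ be a function as in the theorem. The dual lattice of $\Lambda$ is $\Lambda^*=b\ZZ^{k-1}\times L^{-1}\ZZ$, and $L^{-1}=2b/(k+1)$. So every coset of $\Lambda^*$ contains a point $\xi$ such that its intersection with $(-b,b)^k$ lies in $\xi+Q$, where
$$Q=\bigl\{(bv,\ l/L):\ v\in\{0,1\}^{k-1},\ 0\le l\le k\bigr\}.$$
Consider the distributions $g_\lambda(\theta)=\widehat G(\xi+\lambda+\theta)$, $\lambda\in\Lambda^*$, on a small ball around $\theta=0$. If the ball is small enough, they vanish for all $\lambda\notin Q$.

Since $G$ and $\partial_iG$ vanish on $y_j+\Lambda$, the Poisson summation formula gives
$$\sum_{\lambda\in Q}e(\lambda\cdot y_j)\,g_\lambda=0,\qquad
\sum_{\lambda\in Q}(\xi+\lambda+\theta)_i\,e(\lambda\cdot y_j)\,g_\lambda=0 .$$
Using the first equation, we may replace the factor $(\xi+\lambda+\theta)_i$ in the second by $\lambda_i$. For $\lambda=(bv,l/L)$ we have $e(\lambda\cdot y_j)=z_j^vu_j^l$. The equations therefore form the linear system of Lemma \ref{lem-alg}, with the $g_\lambda$ as the coefficients of $P$. Its matrix is constant and has a left inverse, so all $g_\lambda$ vanish. Since the coset was arbitrary, $\widehat G=0$. \qed

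\subsection{Two consequences}
By Kronecker's theorem we can fix a unit vector $\vartheta\in\RR^k$ such that $\Lambda+\RR\vartheta$ is dense in $\RR^k$. The next proof follows Beurling's method of weak limits \cite{Beur}.

\begin{lem}\label{lem-cons}
There are $C$ and $\beta_0>0$ such that the following statements hold.
\begin{enumerate}[\rm (i)]
\item If $Y'$ is a translate of $Y$ with at most one point deleted, then
$$\|G\|_\infty\le C\sup_{Y'}\bigl(|G|+|\nabla G|\bigr),\qquad G\in\cB([-1,1]^k).$$
\item If $0<\beta\le\beta_0$, and a curl-free vector field $F\in\cB([-1,1]^k)$ vanishes on both $Y+\beta\vartheta$ and $Y-\beta\vartheta$, then $F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise there are functions of norm one for which the suprema on the right tend to zero. Translate each of them so that its modulus at the origin is at least $1/2$. By (B1) and the periodicity of $Y$, a subsequence converges to a function $G\ne0$. This function vanishes, with its gradient, at all points of a translate of $Y$, except possibly at one point $y^0$. The function
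$$G(y)\sum_{i=1}^k\sin^2\frac{\pi(b-1)(y_i-y^0_i)}2$$
vanishes with its gradient on the whole translate, and its spectrum lies in a compact subset of $(-b,b)^k$. By Theorem \ref{thm-Y} it is zero. Hence $G=0$, a contradiction.

(ii) Suppose that the statement fails for a sequence $\beta\to0$. The same normalization gives a curl-free limit $F\ne0$ such that $F$ and $\partial_\vartheta F$ vanish on a translate $Y'$ of $Y$. Put $G=\vartheta\cdot F$. Since $F$ is curl-free, $\nabla G=\partial_\vartheta F$. Theorem \ref{thm-Y} gives $G=0$, and hence $\partial_\vartheta F=0$. So $F$ vanishes on the dense set $Y'+\RR\vartheta$, a contradiction.
\end{proof}

\subsection{Uniqueness for gradients}
We write points of $\RR^d$ as $(x,y)\in\RR\times\RR^k$.

\begin{defn}
A zigzag set with step $a>0$ and width $\beta>0$ is a set of the form
$$\bigl\{(x_{y,s}+la,\ y+s\beta\vartheta):\ y\in Y',\ s=\pm1,\ l\in\ZZ\bigr\}.$$
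Here $Y'$ is a translate of $Y$, and the real numbers $x_{y,s}$ satisfy $x_{y,1}-x_{y,-1}\equiv a/2\pmod a$ for all $y\in Y'$ with at most one exception.
\end{defn}

Apart from this condition the phases $x_{y,s}$ are arbitrary. It is this freedom that allows us to follow a variable weight.

\begin{prop}\label{prop-zig}
Let $a_1<1$. For all sufficiently small $\beta>0$ the following holds. If a curl-free vector field $v\in\cB([-1,1]^d)$ vanishes on a zigzag set with step $a\le a_1$ and width $\beta$, then $v=0$.
\end{prop}

\begin{proof}
Write $v=(v_1,v')$, where $v_1$ is the component along the $x$-axis. Then
\begin{equation}\label{2-1}
\nabla_yv_1=\partial_xv' .
\end{equation}
Put $\eta=\min\{\frac14,\frac12(a_1^{-1}-1)\}$.

\emph{Step 1: low frequencies in $x$.} Take a smooth $a^{-1}$-periodic function $\sum_lc_le(la\kappa)$ that equals $1$ for $|\kappa|\le\eta/2$ and vanishes for $\eta\le|\kappa|\le a^{-1}-\eta$. Put
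$$v^0(x,y)=\sum_lc_l\,v(x+la,y).$$
This field is bounded and curl-free, and it vanishes on the zigzag set. Since $a^{-1}-\eta>1$, its spectrum lies in $\{|\xi_1|\le\eta\}$. By (B2), $v^0$ vanishes on each whole line $\RR\times\{y+s\beta\vartheta\}$, $y\in Y'$.

For $\beta\le\beta_0$, Lemma \ref{lem-cons}(ii) applies to the $y$-part of $v^0$ for each fixed $x$, and shows that this part is zero. By \eqref{2-1} the first component of $v^0$ then depends on $x$ only. It vanishes on one of the lines, so it is zero too. Thus $v^0=0$, which means that $v$ has no spectrum in $\{|\xi_1|<\eta/2\}$.

\emph{Step 2: the remaining frequencies.} Let $M=\|v\|_\infty$. In this step $C$ does not depend on $a$ or $\beta$. Let $y\in Y'$ be non-exceptional. By (B1), $|v(x_{y,s}+la,\,y)|\le C\beta M$ for both signs $s$ and all $l$. These values of $x$ form an arithmetic progression with step $a/2\le a_1/2$. So (B2) and (B1) give
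$$|v(x,y)|+|\partial_xv(x,y)|\le C\beta M,\qquad x\in\RR .$$
By \eqref{2-1}, both $v_1$ and $\nabla_yv_1$ are at most $C\beta M$ at all these points $(x,y)$. Applying Lemma \ref{lem-cons}(i) for each fixed $x$, we get $\|v_1\|_\infty\le C\beta M$. Now Step 1, (B3), \eqref{2-1} and (B1) give
$$\|v'\|_\infty\le C\|\partial_xv'\|_\infty=C\|\nabla_yv_1\|_\infty\le C\beta M .$$
Hence $M\le C\beta M$, and $M=0$ if $\beta$ is small.
\end{proof}

\section{Preliminary lemmas}

In this section and the next, $\Omega=\TT^d$, and $|z|$ denotes the distance from $z$ to $0$. We use three standard inequalities; see \cite{Nik}.
\begin{itemize}
\item Bernstein's inequality $\|\partial_ig\|_1\le2\pi n\|g\|_1$ for $g\in\Pi_n$.
\item Jackson's inequality $\min_{P\in\Pi_m}\|f-P\|_1\le Cm^{-1}\|\nabla f\|_1$.
\item Poincar\'e's inequality $\|f-\int f\,d\sigma\|_1\le C\|\nabla f\|_1$.
\end{itemize}
For a fixed $A>0$, put $g^\#(z)=\max\{|g(z')|:\ |z'-z|\le A/n\}$.

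\begin{lem}\label{lem-PP}
Let $X\subset\TT^d$ and $X'\subset\TT^{k}$ be $\delta/n$-separated sets. For $g\in\Pi_n$,
$$\sum_{z\in X}g^\#(z)\le Cn^d\|g\|_1,\qquad \sum_{y\in X'}\int_\TT g^\#(x,y)\,dx\le Cn^{d-1}\|g\|_1,$$
where $C$ depends only on $d$, $A$ and $\delta$.
\end{lem}

\begin{proof}
We have $g=g*K$ for a kernel $K$ with $|K(z)|\le Cn^d(1+n|z|)^{-d-1}$, obtained from a smooth cutoff in frequency. Hence
$$g^\#(z)\le Cn^d\int|g(z')|\,(1+n|z-z'|)^{-d-1}\,dz' .$$
Both bounds follow by summing, or by integrating and summing, under the integral sign.
\end{proof}

The next lemma is the argument of Bondarenko, Radchenko and Viazovska \cite{BRV1}, in the form that we need.

\begin{lem}\label{lem-degree}
Let $n=n(N)$ with $N\le Cn^d$, let $X_N\subset\TT^d$ be sets of $N$ points, and let $\delta>0$. Suppose that for all large $N$, uniformly in $f\in\Pi_n$,
\begin{enumerate}[\rm (i)]
\item $X_N$ is $\delta/n$-separated;
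\item $\bigl|\sum_{z\in X_N}f(z)-N\int fw\,d\sigma\bigr|\le o(n^{d-1})\,\|\nabla f\|_1$;
\item $\sum_{z\in X_N}|\nabla f(z)|\ge\delta n^d\,\|\nabla f\|_1$.
\end{enumerate}
Then for all large $N$ there is a Chebyshev-type CF of degree $n$ and size $N$ for $w$ whose nodes are $\delta/(2n)$-separated.
\end{lem}

\begin{proof}
Give $H=\{f\in\Pi_n:\int fw\,d\sigma=0\}$ any inner product, and let $G_z\in H$ represent evaluation at $z$. Fix $0<\va<\min\{1,\delta/4\}$. For $z\in X_N$ and $f\in H$, put
$$z(f)=z+\frac\va n\,\frac{\nabla f(z)}{\max\{\va,|\nabla f(z)|\}},\qquad \Psi(f)=\sum_{z\in X_N}G_{z(f)} .$$
The map $\Psi:H\to H$ is continuous, and the points $z(f)$ are $\delta/(2n)$-separated.

Let $\|\nabla f\|_1=1$. The second derivatives of $f$ have $L^1$ norm at most $2\pi n$. Taylor's formula, Lemma \ref{lem-PP}, (ii) and (iii) therefore give
$$\langle\Psi(f),f\rangle=\sum_{z\in X_N}f(z(f))\ge-o(n^{d-1})+\frac\va n\bigl(\delta n^d-\va N\bigr)-C\va^2n^{d-1}.$$
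This is positive if $\va$ is small and $N$ is large. So on the boundary of the ball $\{\|\nabla f\|_1<1\}$ in $H$, the map $\Psi$ is homotopic to the identity through maps without zeros. By Brouwer degree theory, $\Psi(f)=0$ for some $f$. The points $z(f)$ then satisfy \eqref{1-1}.
\end{proof}

\section{Proof of Theorem \ref{thm-upper}}

\subsection{The initial nodes}
Given a large integer $N$, let $n$ be the largest integer with $cD_n/\min w\le N$. It is enough to find a formula of this degree. As $N\to\infty$,
$$N=(c+o(1))\,(2n)^d/\min w .$$
Fix $b>1$ with $b^k<cd$, and let $Y$ be given by Theorem \ref{thm-Y}. Put
\begin{equation}\label{4-0}
\rho(z)=\frac{cd}{b^k}\,\frac{w(z)}{\min w},\qquad a_1=\frac{b^k}{cd}<1 .
\end{equation}
Fix $\beta>0$ for which Proposition \ref{prop-zig} holds, and which is less than a quarter of the minimal distance in $Y$.

\emph{Smoothing the weight.} Let $w_m\in\Pi_{2m}$ be the de la Vall\'ee Poussin means of $w$. Then $w-w_m$ is orthogonal to $\Pi_m$, and $w_m\to w$ uniformly. We can therefore choose $m=m(n)\to\infty$ with $m=o(n)$ and $\|w-w_m\|_\infty=o(m/n)$. Writing $u=w_m$, we have
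\begin{equation}\label{4-1}
\int u\,d\sigma=1,\qquad \|\partial^\alpha u\|_\infty\le C_\alpha m^{|\alpha|},\qquad \|w-u\|_\infty=o(m/n).
\end{equation}

\emph{The cross-section.} Let $p=\lceil bn\rceil$ and $q=\lceil n/L\rceil$, and put
$$Y_n=\Bigl\{\Bigl(\frac{\mu+s_j}{p},\ \frac{l+j/J}{q}\Bigr):\ \mu\in(\ZZ/p\ZZ)^{k-1},\ l\in\ZZ/q\ZZ,\ 0\le j<J\Bigr\}\subset\TT^k .$$
This set has $M=Jqp^{k-1}=(1+o(1))(2bn)^k/d$ points. If $P$ is a trigonometric polynomial on $\TT^k$ of degree less than $bn$ in each variable, then
\begin{equation}\label{4-2}
\frac1M\sum_{y\in Y_n}P(y)=\int_{\TT^k}P(y)\,dy .
\end{equation}
Indeed, summation over $\mu$ removes every character that depends on the first $k-1$ variables. The last coordinates run through $Jq$ equally spaced values, and $Jq\ge2^kbn/(k+1)\ge bn$.

Going back and forth through the cells of the $p\times\dots\times p\times q$ grid, we enumerate $Y_n$ as $y_1,\dots,y_M$ with $|y_{i+1}-y_i|\le C/n$. Put
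$$W(y)=\int_\TT u(x,y)\,dx,\qquad S_i=W(y_1)+\dots+W(y_i),\qquad S_0=0 .$$
By \eqref{4-2}, $S_M=M$.

\emph{The number of nodes on each circle.} Let $N'=\lfloor N/2\rfloor$. For $1\le i\le M$ and $s=\pm1$ define
$$\nu_i^s=\lfloor N'S_i/M\rfloor-\lfloor N'S_{i-1}/M\rfloor .$$
If $N$ is odd, increase $\nu_1^{1}$ by one. Then $\sum_{i,s}\nu_i^s=N$. The rounding errors
\begin{equation}\label{4-3}
\delta_i^s=\nu_i^s-\frac{N}{2M}\,W(y_i)
\end{equation}
have sum zero, and their partial sums, taken in the lexicographic order of $(i,s)$, are bounded by an absolute constant.

\emph{The nodes.} Put $\tau=\beta\vartheta/n$ and
$$\Phi_i^s(x)=\frac{\nu_i^s}{W(y_i)}\int_0^xu(t,y_i)\,dt .$$
Let $X_N$ consist of the points $(x,\,y_i+s\tau)$ with $0\le x<1$ and $\Phi_i^s(x)\in\ZZ+s/4$. It has exactly $N$ points. By \eqref{4-0}, \eqref{4-1} and \eqref{4-3}, uniformly in $x$, $i$ and $s$,
\begin{equation}\label{4-4}
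(\Phi_i^s)'(x)=n\bigl(\rho(x,y_i)+o(1)\bigr),\qquad |(\Phi_i^s)^{(j+1)}(x)|\le C_j\,nm^{j}.
\end{equation}
This and the choice of $\beta$ show that $X_N$ is $\delta/n$-separated for some fixed $\delta>0$.

\subsection{Organization of the proof}
By Lemma \ref{lem-degree}, Theorem \ref{thm-upper} follows from the next two propositions.

\begin{prop}\label{prop-error}
Uniformly in $f\in\Pi_n$,
$$\Bigl|\sum_{z\in X_N}f(z)-N\int fw\,d\sigma\Bigr|\le o(n^{d-1})\,\|\nabla f\|_1 .$$
\end{prop}

\begin{prop}\label{prop-sampling}
There is $\delta>0$ such that, for all large $N$ and all $f\in\Pi_n$,
$$\sum_{z\in X_N}|\nabla f(z)|\ge\delta n^d\,\|\nabla f\|_1 .$$
\end{prop}

\subsection{Proof of Proposition \ref{prop-error}}
Adding a constant to $f$ changes neither side. So we may assume that $\|\nabla f\|_1=1$ and, by Poincar\'e's inequality, that $\|f\|_1\le C$. We pass from the sum to the integral in four steps.

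\emph{Step 1: from nodes to circles.} Fix $(i,s)$, and write $\Phi=\Phi_i^s$ and $F(x)=f(x,y_i+s\tau)$. Let
$$\psi(t)=t-\lfloor t\rfloor-\frac12=-\sum_{l\ne0}\frac{e(lt)}{2\pi il},$$
the series converging in $L^2$. Since $\Phi(x+1)-\Phi(x)$ is an integer, integration by parts on $\TT$ gives
\begin{equation}\label{4-5}
\sum_{x\in\TT:\ \Phi(x)\in\ZZ+s/4}F(x)-\int_\TT F\Phi'\,dx=\int_\TT F'(x)\,\psi\bigl(\Phi(x)-s/4\bigr)\,dx .
\end{equation}
Fix $1<\gamma<1/a_1$. By \eqref{4-4}, $\Phi'\ge\gamma n$ for large $N$. Let $\mathcal LG=(G/\Phi')'$. For each fixed $r\ge1$, \eqref{4-4} gives
$$|\mathcal L^rG|\le(\gamma n)^{-r}|G^{(r)}|+C_rn^{-r}\sum_{j<r}m^{r-j}|G^{(j)}| .$$
Integrate by parts $r$ times, and apply Bernstein's inequality on $\TT$ to $G=F'$. For $l\neq0$ we obtain
$$\Bigl|\int_\TT F'\,e(l\Phi)\,dx\Bigr|\le\frac{\|\mathcal L^rF'\|_{L^1(\TT)}}{(2\pi|l|)^{r}}\le|l|^{-r}\Bigl(\gamma^{-r}+C_r\frac mn\Bigr)\|F'\|_{L^1(\TT)} .$$
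So \eqref{4-5} is at most $C(\gamma^{-r}+C_rm/n)\|F'\|_{L^1(\TT)}$ in modulus, where $C$ is independent of $r$. Since $r$ is arbitrary and $m=o(n)$, this is $o(1)\|F'\|_{L^1(\TT)}$. Summing over $(i,s)$ with Lemma \ref{lem-PP}, we get
$$\sum_{z\in X_N}f(z)=\sum_{i,s}\nu_i^sH_i^s+o(n^{d-1}),\qquad
H_i^s=\int_\TT f(x,y_i+s\tau)\,\frac{u(x,y_i)}{W(y_i)}\,dx .$$

\emph{Step 2: rounding.} Consecutive circles in the lexicographic order lie within $C/n$ of each other. By \eqref{4-1}, the difference between $H_i^s$ and the next term is at most
$$\frac Cn\int_\TT\bigl((\nabla f)^\#+mf^\#\bigr)(x,y_i)\,dx ,$$
if the constant $A$ in the definition of $g^\#$ is large enough. The numbers $\delta_i^s$ have bounded partial sums and total sum zero. Summation by parts and Lemma \ref{lem-PP} give
$$\Bigl|\sum_{i,s}\delta_i^sH_i^s\Bigr|\le Cn^{d-2}(1+m)=o(n^{d-1}).$$

\emph{Step 3: summing over the cross-section.} For large $N$ we have $n+2m<bn$. So \eqref{4-3}, \eqref{4-2} and the first two steps yield
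$$\sum_{z\in X_N}f(z)=\frac N2\sum_{s=\pm1}\int_{\TT^d} f(x,y+s\tau)\,u(x,y)\,dx\,dy+o(n^{d-1}).$$

\emph{Step 4: removing the shift and the smoothing.} Let $\Delta g(x,y)=g(x,y+\tau)-g(x,y)$. Then
$$\frac12\sum_{s=\pm1}\int f(x,y+s\tau)\,u(x,y)\,dx\,dy-\int fu\,d\sigma=-\frac12\int\Delta f\cdot\Delta u\,d\sigma .$$
The right side is at most $C|\tau|^2m=o(1/n)$ in modulus. Since $w-u$ is orthogonal to $\Pi_m$, Jackson's inequality and \eqref{4-1} give
$$\Bigl|\int f\,(w-u)\,d\sigma\Bigr|\le Cm^{-1}\|w-u\|_\infty=o(1/n).$$
As $N\le Cn^d$, the proposition follows. \qed

\subsection{Proof of Proposition \ref{prop-sampling}}
Suppose that it fails. Then, along a sequence of values of $N$, there are nonzero fields $V=\nabla f$, $f\in\Pi_n$, with
$$\sum_{z\in X_N}|V(z)|\le\va_Nn^d\|V\|_1,\qquad \va_N\to0 .$$
We shall rescale $V$ about a suitable point and contradict Proposition \ref{prop-zig}.

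\emph{Step 1: choice of the point.} Choose $R=R_N\to\infty$ with $R\le n$ and $R^d\va_N\to0$. Put $\omega(z)=(1+n|z|/R)^{-d-1}$, and define
$$S(\zeta)=\sum_{z\in X_N}|V(z)|\,\omega(z-\zeta),\qquad V^*(\zeta)=\max_{z\in\TT^d}|V(z)|\,\omega(z-\zeta).$$
The second function is a Peetre maximal function. Since $\int\omega\,d\sigma\le C(R/n)^d$ and $V^*\ge|V|$, we have $\int S\,d\sigma\le CR^d\va_N\int V^*d\sigma$. So there is a point $\zeta$ with $S(\zeta)\le CR^d\va_NV^*(\zeta)$.

Let $z_0$ attain the maximum that defines $V^*(\zeta)$, and normalize $V$ so that $|V(z_0)|=1$. The triangle inequality gives $\omega(z-\zeta)\ge\omega(z-z_0)\,\omega(z_0-\zeta)$. Hence
\begin{equation}\label{4-6}
|V(z)|\le\frac1{\omega(z-z_0)}\quad(z\in\TT^d),\qquad |V(z)|\le\frac{CR^d\va_N}{\omega(z-z_0)}\quad(z\in X_N).
\end{equation}

\emph{Step 2: the limit field.} Let $K=\lceil n/R\rceil$, and put
$$\chi(z)=\prod_{i=1}^d\Bigl(\frac{\sin\pi Kz_i}{K\sin\pi z_i}\Bigr)^{2d+2}.$$
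This is a trigonometric polynomial of degree $o(n)$, with $\chi(0)=1$ and $0\le\chi\le\min\{1,C\omega\}$. By Bernstein's inequality, $\chi(\cdot/n)\to1$ uniformly on compact subsets of $\RR^d$, together with its derivatives.

By \eqref{4-6}, the fields $\chi(\cdot/n)\,V(z_0+\cdot/n)$ are uniformly bounded on $\RR^d$. Their spectra lie in the cubes $[-1-o(1),1+o(1)]^d$. By (B1), a subsequence converges locally, with all derivatives, to a field $v\in\cB([-1,1]^d)$ with $|v(0)|=1$. The gradient fields $V(z_0+\cdot/n)$ converge to $v$ in the same sense, so $v$ is curl-free. By the second bound in \eqref{4-6}, $v$ vanishes at every limit of points of $n(X_N-z_0)$, where these sets are lifted periodically to $\RR^d$.

\emph{Step 3: the limit of the nodes.} Write $z_0=(x_0,y_0)$, and pass to a subsequence along which $z_0\to z_*$. Since $p/n\to b$ and $q/n\to1/L$, we may also assume that the sets $n(Y_n-y_0)$ converge locally to a translate $Y'$ of $Y$.

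Consider a circle whose rescaled position converges. By \eqref{4-4} and the continuity of $\rho$,
$$\Phi_i^s(x_0+x/n)=\Phi_i^s(x_0)+\rho(z_*)\,x+o(1),$$
locally uniformly in $x\in\RR$. By a diagonal argument we may assume that $\Phi_i^s(x_0)$ converges modulo $1$ for each of these countably many circles. The rescaled nodes on each of them then converge to an arithmetic progression with step $a=1/\rho(z_*)\le a_1$.

For $i\ne1$ we have $\Phi_i^{1}=\Phi_i^{-1}$, so the two progressions attached to $y_i$ differ by $a/2$ modulo $a$. Therefore $v$ vanishes on a zigzag set with step $a$ and width $\beta$. Proposition \ref{prop-zig} gives $v=0$, which contradicts $|v(0)|=1$. This proves Proposition \ref{prop-sampling}, and with it Theorem \ref{thm-upper} for $d\ge2$. \qed

\begin{rem}\label{rem-d1}
For $d=1$ there is no cross-section. Take $\Phi(x)=N\int_0^xu(t)\,dt$, and let $X_N$ be the set where $\Phi(x)\in\ZZ$. Proposition \ref{prop-error} follows from Step 1 of its proof and the last estimate of Step 4. In the proof of Proposition \ref{prop-sampling}, the limit of the nodes is a progression with step at most $1/(2c)<1/2$, so (B2) replaces Proposition \ref{prop-zig}. Lemma \ref{lem-degree} applies without change.
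\end{rem}

\section{Proof of Theorem \ref{thm-lower}}

In this section $\Omega=\TT^d$ or $\Sp^d$, with $d\ge1$. A global count of parameters only gives $\cN_n(w)\ge(D_n-1)/d$ almost surely. To gain the factor $1/\min w$ we must count in a small ball. The nodes outside the ball are not exactly irrelevant, but they are irrelevant up to an exponentially small error. So we compare metric entropies at that scale.

Let $K_n$ be the reproducing kernel of $\Pi_n$ in $L^2(\sigma)$. By invariance, $K_n(z,z)=D_n$. Together with Bernstein's inequality, this gives
\begin{equation}\label{5-1}
\|f\|_\infty\le D_n^{1/2}\|f\|_2,\qquad \|\nabla f\|_\infty\le CnD_n^{1/2}\|f\|_2,\qquad f\in\Pi_n .
\end{equation}

\subsection{Localized polynomials}
The first part of the next proof is the eigenvalue count of Landau \cite{Lan}.

\begin{lem}\label{lem-local}
Let $U\subset\Omega$ be a small open ball and let $0<\kappa<\sigma(U)$. There is $\gamma>0$ such that, for all large $n$, the space $\Pi_n$ contains $\lceil\kappa D_n\rceil$ orthonormal functions that have mean zero and are bounded by $e^{-\gamma n}$ outside $U$.
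\end{lem}

\begin{proof}
Choose a smaller concentric ball $U'$ and $\eta>0$ with $(1-\eta)^d\sigma(U')>\kappa$. Let $P_n$ be the orthogonal projection onto $\Pi_n$, and let $T_n=P_n1_{U'}P_n$. Then
$$\tr T_n=\sigma(U')D_n,\qquad \tr T_n-\tr T_n^2=\int_{U'}\int_{\Omega\setminus U'}K_n(z,z')^2\,d\sigma(z')\,d\sigma(z).$$

We claim that the last integral is $o(D_n)$. Let $h\in\Pi_1$. The operator $(I-P_n)hP_n$ vanishes on $\Pi_{n-1}$, so its rank is at most $D_n-D_{n-1}=o(D_n)$. The commutator of $h$ and $P_n$ is the difference of this operator and its adjoint. Taking Hilbert--Schmidt norms, we get
$$\iint\bigl(h(z)-h(z')\bigr)^2K_n(z,z')^2\,d\sigma\,d\sigma=o(D_n).$$
The space $\Pi_1$ separates points. Hence, for each $\delta>0$, the pairs at distance more than $\delta$ contribute $o(D_n)$ to the integral in question. The other pairs contribute at most $D_n$ times the measure of the $\delta$-neighbourhood of $\partial U'$. This proves the claim.

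The eigenvalues $\lambda$ of $T_n$ lie in $[0,1]$, and those below $1/2$ have sum at most $2\sum\lambda(1-\lambda)=o(D_n)$. So at least $(\sigma(U')-o(1))D_n$ eigenvalues are $\ge1/2$. Apply this with $n'=\lfloor(1-\eta)n\rfloor$ in place of $n$. For large $n$ we obtain a subspace $E\subset\Pi_{n'}$, of dimension at least $\lceil\kappa D_n\rceil+1$, on which $\int_{U'}g^2\,d\sigma\ge\frac12\|g\|_2^2$.

By Weierstrass' theorem there is a polynomial $Q$, of some degree $r\ge1$, with $Q\ge1$ on $U'$ and $|Q|\le1/2$ outside $U$. Let $j=\lfloor\eta n/r\rfloor$. For $g\in E$, the function $f=Q^jg$ belongs to $\Pi_n$ and satisfies $\|f\|_2^2\ge\frac12\|g\|_2^2$. By \eqref{5-1},
$$|f|\le2^{-j}(2D_n)^{1/2}\|f\|_2\quad\text{outside }U .$$
For a suitable $\gamma>0$ and all large $n$, this is at most $e^{-\gamma n}\|f\|_2$. It remains to choose orthonormal functions of mean zero in $Q^jE$.
\end{proof}

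\subsection{The number of nodes in a ball}

\begin{prop}\label{prop-ball}
Let $U$ be a small open ball, let $0<\kappa<\sigma(U)$, and let $A\ge1$. Almost surely, for all large $n$, every Chebyshev-type CF of degree $n$ and size $N\le AD_n$ for the weight \eqref{1-4} has more than $\kappa D_n/d$ nodes in $U$, counted with multiplicity.
\end{prop}

\begin{proof}
Fix $\kappa<\kappa_1<\sigma(U)$, and let $f_1,\dots,f_m$, $m=\lceil\kappa_1D_n\rceil$, be given by Lemma \ref{lem-local} with $\kappa_1$ in place of $\kappa$. Consider the random vector
$$I(w)=\Bigl(\int f_iw\,d\sigma\Bigr)_{1\le i\le m}.$$

Suppose that $w$ has a formula of size $N\le AD_n$ with at most $\kappa D_n/d$ nodes in $U$. Deleting the nodes outside $U$ changes each coordinate of $I(w)$ by at most $e^{-\gamma n}$. By \eqref{5-1}, there is a fixed set of $\exp(d\gamma n+O(\log n))$ points of $\Omega$ such that moving the remaining nodes to their nearest points in this set changes each coordinate by at most a further $e^{-\gamma n}$. We count the choices of $N$ and of the moved nodes. It follows that $I(w)$ lies in one of at most
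\begin{equation}\label{5-2}
\exp\bigl(\kappa\gamma nD_n+o(nD_n)\bigr)
\end{equation}
cubes of side $4e^{-\gamma n}$, which do not depend on $w$.

On the other hand,
$$I(w)=I(w_*)+B\,(\va_l\xi_l)_{\varphi_l\in\Pi_n},\qquad B=\bigl(\langle f_i,\varphi_l\rangle\bigr)_{i,l}.$$
The rows of $B$ are orthonormal. By the Cauchy--Binet formula, $B$ has an $m\times m$ minor of modulus at least $2^{-D_n/2}$. Condition on the variables $\xi_l$ that do not correspond to the columns of this minor. By \eqref{1-3}, the conditional density of $I(w)$ is at most
$$2^{D_n/2}\bigl(2\min\{\va_l:\varphi_l\in\Pi_n\}\bigr)^{-m}=e^{o(nD_n)} .$$
So each of the cubes contains $I(w)$ with probability at most $\exp(-\kappa_1\gamma nD_n+o(nD_n))$. By \eqref{5-2}, the event under consideration has probability at most
$$\exp\bigl(-(\kappa_1-\kappa)\gamma nD_n+o(nD_n)\bigr).$$
This is summable in $n$, and the Borel--Cantelli lemma completes the proof.
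\end{proof}

\subsection{Proofs of Theorem \ref{thm-lower} and Corollary \ref{cor-main}}
Almost surely, the conclusion of Proposition \ref{prop-ball} holds simultaneously for all balls $U$ in a countable base of the topology, all rational $\kappa\in(0,\sigma(U))$, and all integers $A\ge1$. Fix such a weight $w$, a ball $U$ in the base, and $\eta>0$. Choose a polynomial $P\ge1_U$ with $\int Pw\,d\sigma\le\int_Uw\,d\sigma+\eta$.

For $n\ge\deg P$, a formula of degree $n$ and size $N$ has at most $N(\int_Uw\,d\sigma+\eta)$ nodes in $U$. Hence, for all large $n$,
$$\frac{\cN_n(w)}{D_n}\ge\min\Bigl\{A,\ \frac{\kappa}{d\,(\int_Uw\,d\sigma+\eta)}\Bigr\}.$$
Take the lower limit in $n$, and then let $A\to\infty$, $\eta\to0$ and $\kappa\to\sigma(U)$. Finally, let $U$ shrink to a point where $w$ attains its minimum. This proves Theorem \ref{thm-lower}.

On the torus, $D_n=(2n+1)^d$. Theorem \ref{thm-upper} applies to every realization of \eqref{1-4} and produces strict formulas. Corollary \ref{cor-main} follows. \qed

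\end{document}
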